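\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,stmaryrd}
\usepackage[hidelinks]{hyperref}

\swapnumbers

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\lc}{\llbracket}
\newcommand{\rc}{\rrbracket}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}

\numberwithin{equation}{theorem}

\begin{document}

\begin{abstract}
We give a short proof, over an arbitrary field, of Haution's theorem that the modulo \(p\) Chern numbers of a smooth projective variety bound from below the dimension of the locus fixed by a diagonalizable \(p\)-group.
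Each Chern number is written as the Euler number of a vector bundle over a flag bundle, and the bound comes from counting dimensions of invariant sections.
No equivariant cohomology theory, localization theorem or induction on the group is involved.
\end{abstract}

\title{Fixed loci of diagonalizable $p$-groups and zeros of invariant sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let \(k\) be a field and \(p\) a prime number, possibly equal to the characteristic of \(k\).
Let \(G=\mu_{p^{r_1}} \times \cdots \times \mu_{p^{r_m}}\) be a finite diagonalizable \(p\)-group over \(k\), and write \(q\) for the order of its character group \(\widehat{G}\).

A manifold with nonzero characteristic numbers cannot have an involution with a very small fixed set: this is the content of Boardman's Five-Halves Theorem \cite{Boardman}.
Kosniowski and Stong \cite{KS1,KS2} attached a bound to each individual characteristic number, for actions of elementary abelian \(2\)-groups.
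In algebraic geometry, Haution showed first that a Chern number prime to \(p\) forces \(G\) to have a fixed point \cite{fpt}, and then that it forces the fixed locus to have a certain minimal dimension \cite{source}.
The purpose of this note is to prove the latter result by elementary means.

We recall its formulation.
The modulo \(p\) Chern numbers of a smooth projective \(k\)-variety \(X\) are recorded by a class \(\lc X \rc\) in the modulo \(p\) cobordism ring \(\Laz_p\).
This ring is a polynomial algebra over \(\Fp\), with one generator \(\ell_i\) in each dimension \(i\geq 1\) such that \(i+1\) is not a power of \(p\).
Give \(\ell_i\) the weight \(\lfloor i/q \rfloor\), and let \(\dim_q x\) be the largest weight of a monomial occurring in \(x \in \Laz_p\).
We agree that \(\dim_q 0 = \dim \varnothing = -\infty\).

\begin{theorem*}[Haution \cite{source}]
Every smooth projective \(k\)-variety \(X\) with a \(G\)-action satisfies
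\[
\dim X^G \geq \dim_q \lc X \rc.
\]
\end{theorem*}

We derive it from the following statement about a single top Chern class.

\begin{proposition*}
Assume that \(k\) is algebraically closed.
Let \(G\) act on a smooth projective \(k\)-variety \(Y\) of pure dimension \(n\), and let \(V\) be a \(G\)-equivariant vector bundle of rank \(n\) over \(Y\).
If \(\deg c_n(V)\) is prime to \(p\), then there is a fixed point \(y\) such that \(\dim (V_y)^G \leq \dim_y Y^G\).
\end{proposition*}

The reason is as follows.
Twisting \(V\) by a suitable power of an ample line bundle makes it globally generated, and affects neither \(\deg c_n(V)\) modulo \(p\) nor the representations \(V_y\).
A generic section then has \(\deg c_n(V)\) zeros.
If we move it, one eigencoordinate at a time, to any given invariant section, these zeros converge to a finite \(G\)-invariant subscheme.
That subscheme has degree prime to \(p\), so it contains a fixed point.
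Hence all invariant sections vanish somewhere on \(Y^G\), and a dimension count gives the inequality.

To reach the theorem, we write the Chern number indexed by a partition \((\alpha_1,\dots,\alpha_m)\) as the degree of the top Chern class of a bundle \(V\) over a flag bundle \(Y \to X\).
The bundle \(V\) is the sum of the relative tangent bundle and of copies of the tautological bundles.
At a fixed point, the invariants of the first summand account for the fibers of \(Y^G \to X^G\).
The other summands can be linearized so that their invariants have dimension at least \(\sum_i \lfloor \alpha_i/q \rfloor\), and this number therefore bounds \(\dim X^G\) from below.\\

\textbf{Relation to earlier work.}
We know of two previous proofs of the theorem.
The one in \cite{source} applies the concentration theorem for equivariant Chow rings to a subgroup \(\mu_p \subset G\), and follows deformed Conner--Floyd classes through a family of filtrations, by induction on \(q\).
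The one in \cite{cobord} uses equivariant algebraic cobordism and excludes characteristic \(p\); it also yields finer results, involving higher powers of \(p\), which we do not recover.
The argument below uses only ordinary Chern classes and flat limits, and treats the whole group at once.
It gives the more general bound of \cite[\S4]{source} for products of classes of virtual bundles as well, and it does not rely on the fixed point theorem of \cite{fpt}.

Several of its ingredients have appeared before.
The idea of distributing each part of a partition among the \(q\) characters of \(G\) comes from \cite{KS1,KS2,source}, where it is carried out with polynomials in equivariant classes; we use representations instead.
The formula \rref{lemm:flag} is a case of the classical pushforward formula for flag bundles (see \cite{BM,Brion}).
The specialization in \rref{lemm:limit} is modeled on the method of Koll\'ar and Szab\'o \cite[Appendix]{RY} for lifting fixed points along maps of degree prime to \(p\); see also \cite{Browder} and \cite[\S1.3]{fpt}.
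Invariant zero-cycles representing Chern numbers are used in \cite{fpt,KZ} to produce fixed points.
The dimension count in \rref{prop:Euler} is Serre's argument for the existence of nowhere vanishing sections, which is combined with a twist by a divisible ample bundle in \cite{inv}, in a nonequivariant setting.
Our contribution is the proposition above and the reduction of the theorem to it.

\section{Conner--Floyd Chern classes and flag bundles}
\label{sect:flag}

A \(k\)-variety is a quasi-projective \(k\)-scheme, which need not be reduced or connected.
In \S\ref{sect:flag} and \S\ref{sect:sections} the field \(k\) is algebraically closed.

\begin{para}
\label{p:Euler}
Let \(V\) be a vector bundle of rank \(r\) over a smooth variety \(Y\).
Its \emph{Euler class} is \(e(V)=c_r(V) \in \CH(Y)\).
If the zero scheme \(Z\) of a section of \(V\) is empty or of pure codimension \(r\), then \(e(V)=[Z]\).
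This holds over any field \cite[Example~3.2.16, \S14.1]{Fulton}.
\end{para}

\begin{para}
\label{p:CF}
A partition is a sequence of integers \(\alpha=(\alpha_1,\dots,\alpha_m)\) with \(m \geq 0\) and \(\alpha_1 \geq \dots \geq \alpha_m \geq 1\).
We call \(m\) its length, and set \(|\alpha|=\alpha_1+\dots+\alpha_m\).
Given variables \(\bb=(b_1,b_2,\dots)\), we set \(b_\alpha=b_{\alpha_1}\cdots b_{\alpha_m}\).

If \(E\) is a vector bundle with Chern roots \(x_1,\dots,x_r\) over a smooth variety \(X\), its \emph{Conner--Floyd Chern classes} \(c_\alpha(E) \in \CH^{|\alpha|}(X)\) are defined by
\[
P(E)=\sum_\alpha c_\alpha(E)b_\alpha = \prod_{i=1}^r (1+x_ib_1+x_i^2b_2+\cdots).
\]
The rule \(P(E-F)=P(E)P(F)^{-1}\) extends the definition to virtual bundles.
\end{para}

\begin{para}
\label{p:virtual}
Modulo \(p\), virtual bundles can be replaced with actual ones.
Indeed, if \(p^a>\dim X\), then \(P(F)^{p^a} \equiv 1\) modulo \(p\) for every vector bundle \(F\) over \(X\).
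Thus \(E-F\) and \(E \oplus F^{\oplus (p^a-1)}\) have the same classes \(c_\alpha\) modulo \(p\).
\end{para}

\begin{para}
\label{p:flag}
Let \(\alpha\) be a partition of length \(m\), and \(E\) a vector bundle of rank \(r \geq m\) over a smooth variety \(X\).
Let \(h\) be the largest part of \(\alpha\) (with \(h=0\) if \(m=0\)).
For \(1 \leq j \leq h\), let \(n_j \geq 0\) be the number of parts of \(\alpha\) equal to \(j\), and put \(n_0=r-m\).
The \emph{flag bundle of \((E,\alpha)\)} is the smooth projective morphism \(f \colon Y \to X\) carrying the universal filtration by subbundles
\[
0=F_{-1} \subset F_0 \subset \dots \subset F_h=f^*E
\]
in which \(S_j=F_j/F_{j-1}\) has rank \(n_j\) for all \(j\).
The relative tangent bundle \(T_f\) is the quotient of \(\End(f^*E)\) by the subbundle of endomorphisms preserving this filtration.
\end{para}

\begin{lemma}
\label{lemm:flag}
In the situation of \rref{p:flag}, we have in \(\CH(X)\)
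\[
c_\alpha(E) = f_* \, e\Big(T_f \oplus \bigoplus_{j=1}^h S_j^{\oplus j}\Big).
\]
\end{lemma}
\begin{proof}
Both sides commute with flat pullback, so the splitting principle reduces us to the case where \(E\) is a direct sum of line bundles \(L_1,\dots,L_r\).
Let \(\theta\) be an endomorphism of \(E\) acting on the \(L_i\) by pairwise distinct scalars.
It induces a section of \(T_f\), whose zero scheme parametrizes the \(\theta\)-stable filtrations.
The projections onto the \(L_i\) are polynomials in \(\theta\), hence over any connected \(X\)-scheme a \(\theta\)-stable subbundle of \(E\) is the sum of some of the \(L_i\).

The zero scheme is therefore a disjoint union of copies \(X_u\) of \(X\), indexed by the maps \(u \colon \{1,\dots,r\} \to \{0,\dots,h\}\) taking each value \(j\) exactly \(n_j\) times, and \(S_j\) restricts to \(\bigoplus_{u(i)=j} L_i\) on \(X_u\).
By \rref{p:Euler} we have \(e(T_f)=\sum_u [X_u]\), so that
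\[
f_*\Big(e(T_f)\prod_{j=1}^h e(S_j)^j\Big) = \sum_u \prod_{i=1}^r c_1(L_i)^{u(i)}.
\]
The right-hand side is the coefficient of \(b_\alpha\) in \(P(E)\).
\end{proof}

\section{Invariant sections}
\label{sect:sections}

From now on \(G\) is a finite diagonalizable \(p\)-group, and \(q=|\widehat{G}|\).
The \emph{degree} of a finite scheme over a field is the dimension of its ring of functions as a vector space.

\begin{para}
\label{p:graded}
Representations of \(G\) are \(\widehat{G}\)-graded vector spaces, the invariants being the component of degree zero.
In particular they have bases of eigenvectors, and taking invariants preserves surjections.
Likewise an action of \(G\) on \(\Spec A\) is a \(\widehat{G}\)-grading of the algebra \(A\), and the ideal of the fixed locus is generated by the components \(A_\chi\) with \(\chi \neq 0\).
\end{para}

\begin{para}
\label{p:ample}
A projective variety \(Y\) with a \(G\)-action has an ample \(G\)-equivariant line bundle.
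To see this, start with any ample line bundle \(L\).
If the characteristic is not \(p\), the group \(G\) is constant, and we take \(\bigotimes_{g \in G(k)} g^*L\).
In characteristic \(p\) we take \(L^{\otimes q}\), whose transition functions are invariant: every open subscheme of \(Y\) is then \(G\)-invariant, and the \(q\)-th power \(\sum_\chi a_\chi^q\) of a function \(\sum_\chi a_\chi\) has degree zero.
\end{para}

\begin{lemma}
\label{lemm:finite}
If \(G\) acts without fixed points on a finite \(k\)-scheme, then the degree of that scheme is divisible by \(p\).
\end{lemma}
\begin{proof}
Let \(A\) be the corresponding graded algebra.
Decomposing it by means of the idempotents of \(A_0\), we may assume that \(A_0\) is local.
As the fixed locus is empty, we have \(A_0=\sum_{\chi \neq 0} A_\chi A_{-\chi}\).
So for some \(\chi \neq 0\) there are \(a \in A_\chi\) and \(a' \in A_{-\chi}\) such that \(aa'\) is a unit.
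Multiplication by \(a\) is then an isomorphism \(A_\psi \to A_{\psi+\chi}\) for every \(\psi \in \widehat{G}\).
Thus \(\dim_k A\) is divisible by the order of \(\chi\), hence by \(p\).
\end{proof}

\begin{para}
\label{p:Y_V}
In the next two statements, \(Y\) is a smooth projective \(k\)-variety of pure dimension \(n\) with a \(G\)-action, and \(V\) is a \(G\)-equivariant vector bundle of rank \(n\) over \(Y\).
\end{para}

\begin{lemma}
\label{lemm:limit}
Assume that \(V\) is generated by its global sections.
Then the zero scheme of any \(G\)-invariant section \(\sigma\) of \(V\) contains a finite \(G\)-invariant closed subscheme of degree \(\deg e(V)\).
\end{lemma}
\begin{proof}
Put \(\delta=\deg e(V)\).
View the representation \(W=H^0(Y,V)\) as an affine space, of dimension \(N\) say, and consider the \(G\)-invariant closed subscheme
\[
Z=\{(y,w) \mid \sigma(y)+w(y)=0\} \subset Y \times W.
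\]
It is a translate of the kernel of the surjection of vector bundles \(Y \times W \to V\), so it has dimension \(n+(N-n)=N\).
The generic fiber of \(Z \to W\) is thus finite.
Being the zero scheme of a section of \(V\) over the field \(k(W)\), it has degree \(\delta\) by \rref{p:Euler}.

Choose linear coordinates \(t_1,\dots,t_N\) on \(W\) which are eigenvectors for \(G\), and let \(W_i \subset W\) be the subspace \(t_{i+1}=\dots=t_N=0\).
We construct \(G\)-invariant closed subschemes
\[
Z=Z_N \supset Z_{N-1} \supset \dots \supset Z_0, \quad \text{with } Z_i \subset Y \times W_i,
\]
such that the generic fiber of each \(Z_i \to W_i\) is finite of degree \(\delta\).
This will prove the lemma, since \(Z_0\) lies in the fiber of \(Z\) over \(W_0=\{0\}\), which is the zero scheme of \(\sigma\).

Given \(Z_i\) with \(i \geq 1\), let \(Z_i' \subset Z_i\) be the scheme-theoretic closure of the open subscheme \(t_i \neq 0\), and let \(Z_{i-1} \subset Z_i'\) be the closed subscheme \(t_i=0\).
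Both are \(G\)-invariant, because \(t_i\) is an eigenvector.
The local ring of \(W_i\) at the generic point of \(W_{i-1}\) is a discrete valuation ring with uniformizer \(t_i\).
The base change of \(Z_i'\) to this ring is projective, and it is flat since it has no \(t_i\)-torsion.
Its two fibers therefore have the same Hilbert polynomial \cite[III, Theorem~9.9]{Hartshorne}.
They are the generic fibers of \(Z_i \to W_i\) and of \(Z_{i-1} \to W_{i-1}\), so the latter is again finite of degree \(\delta\).
\end{proof}

\begin{para}
\label{p:fiber_dim}
We write \(\dim_a A\) for the dimension of a variety \(A\) at a closed point \(a\).
Recall that for any morphism of varieties \(g \colon A \to B\) we have
\[
\dim_a A \leq \dim_{g(a)} B + \dim_a g^{-1}(g(a)).
\]
\end{para}

\begin{proposition}
\label{prop:Euler}
If \(\deg e(V)\) is prime to \(p\), then there exists \(y \in Y^G(k)\) such that
\[
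\dim (V_y)^G \leq \dim_y Y^G.
\]
\end{proposition}
\begin{proof}
Let \(L\) be an ample \(G\)-equivariant line bundle over \(Y\) (see \rref{p:ample}).
Replace \(V\) with \(V \otimes L^{\otimes a}\), where \(a\) is a large multiple of \(pq\).
Since \(p\) divides \(a\), this does not change \(e(V)\) modulo \(p\).
Since \(q\) divides \(a\), it does not change the representations \(V_y\) for \(y \in Y^G(k)\).
We may thus assume that \(V\) is generated by \(W=H^0(Y,V)\).

Consider the closed subscheme
\[
I=\{(y,\sigma) \mid \sigma(y)=0\} \subset Y^G \times W^G.
\]
By \rref{lemm:limit} and \rref{lemm:finite}, every invariant section of \(V\) vanishes at some fixed point.
So \(I \to W^G\) is surjective, and \(I\) has dimension at least \(\dim W^G\) at some closed point \((y,\sigma)\).
The fiber of \(I \to Y^G\) over \(y\) is the kernel of the evaluation map \(W^G \to (V_y)^G\), which is surjective by \rref{p:graded}.
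Now \rref{p:fiber_dim} gives
\[
\dim W^G \leq \dim_{(y,\sigma)} I \leq \dim_y Y^G + \dim W^G - \dim (V_y)^G.\qedhere
\]
\end{proof}

\section{The dimension bound}

The field \(k\) is now arbitrary.

\begin{para}
\label{p:R_j}
For a partition \(\alpha=(\alpha_1,\dots,\alpha_m)\) we write, as in \cite{source},
\[
\pi_q(\alpha)=\lfloor \alpha_1/q \rfloor + \dots + \lfloor \alpha_m/q \rfloor.
\]
For each \(j \geq 1\), fix a representation \(R_j\) of \(G\) of dimension \(j\) in which each of the \(q\) characters occurs at least \(\lfloor j/q \rfloor\) times.
Any finite-dimensional representation \(M\) is a sum of characters, and so satisfies
\begin{equation}
\label{eq:R_j}
\dim (M \otimes R_j)^G \geq \lfloor j/q \rfloor \cdot \dim M.
\end{equation}
\end{para}

\begin{theorem}
\label{th:bundles}
Let \(X\) be a smooth projective \(k\)-variety with a \(G\)-action.
For \(i=1,\dots,s\), let \(\alpha^i\) be a partition and \(E_i\) a difference of \(G\)-equivariant vector bundles over \(X\).
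If \(\deg (c_{\alpha^1}(E_1)\cdots c_{\alpha^s}(E_s))\) is prime to \(p\), then
\[
\dim X^G \geq \pi_q(\alpha^1)+\dots+\pi_q(\alpha^s).
\]
\end{theorem}
\begin{proof}
Extending scalars, we assume that \(k\) is algebraically closed.
By \rref{p:virtual} we may assume that the \(E_i\) are \(G\)-equivariant vector bundles.
Passing to a suitable \(G\)-invariant open and closed subscheme of \(X\), we may further assume that \(X\) is equidimensional and that each \(E_i\) has constant rank.
As the degree in the statement is nonzero, we have \(\dim X=\sum_i|\alpha^i|\), and the rank of \(E_i\) is at least the length of \(\alpha^i\).

Let \(f_i \colon Y_i \to X\) be the flag bundle of \((E_i,\alpha^i)\), with tautological subquotients \(S_{i,j}\) (see \rref{p:flag}).
The group \(G\) acts on \(Y_i\), and we form the \(G\)-equivariant vector bundle
\[
U_i=\bigoplus_{j \geq 1} S_{i,j} \otimes R_j.
\]
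The rank of \(S_{i,j}\) is the number of parts of \(\alpha^i\) equal to \(j\).
Hence \(U_i\) has rank \(|\alpha^i|\), and by \eqref{eq:R_j} the invariants in its fiber at any fixed point have dimension at least \(\pi_q(\alpha^i)\).

Let \(Y=Y_1 \times_X \dots \times_X Y_s\), with projection \(f \colon Y \to X\).
Omitting pullbacks from the notation, put
\[
V=T_f \oplus U_1 \oplus \dots \oplus U_s = \bigoplus_{i=1}^s (T_{f_i} \oplus U_i).
\]
The rank of \(V\) equals the dimension of \(Y\).
Once the action is forgotten, \(S_{i,j} \otimes R_j\) is just \(S_{i,j}^{\oplus j}\).
So flat base change, the projection formula and \rref{lemm:flag} give
\[
f_*e(V)=\prod_{i=1}^s f_{i*}\,e(T_{f_i} \oplus U_i)=\prod_{i=1}^s c_{\alpha^i}(E_i).
\]
Thus \(\deg e(V)\) is prime to \(p\), and we may pick \(y \in Y^G(k)\) as in \rref{prop:Euler}.

The fiber of \(Y^G \to X^G\) through \(y\) is a closed subscheme of \(f^{-1}(f(y))\) on which \(G\) acts trivially.
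Its tangent space at \(y\) is therefore contained in \((T_{f,y})^G\).
Using \rref{p:fiber_dim} for the last inequality, we obtain
\[
\dim (T_{f,y})^G + \sum_{i=1}^s \pi_q(\alpha^i) \leq \dim (V_y)^G \leq \dim_y Y^G \leq \dim (T_{f,y})^G + \dim X^G,
\]
and it remains to cancel the term \(\dim (T_{f,y})^G\).
\end{proof}

The modulo \(p\) Chern numbers of a smooth projective \(k\)-variety \(X\) are the classes \(c_\alpha(X) \in \Fp\) of the integers \(\deg c_\alpha(-T_X)\).
Taking \(s=1\) and \(E_1=-T_X\) yields:

\begin{corollary}
\label{cor:Chern}
If \(G\) acts on \(X\) and \(c_\alpha(X) \neq 0\), then \(\dim X^G \geq \pi_q(\alpha)\).
\end{corollary}

\section{Cobordism classes}

It remains to express \rref{cor:Chern} in terms of polynomial generators.
As in \cite[\S5]{source}, this is a matter of triangularity.

\begin{para}
\label{p:Lp}
The classes \(\lc X \rc=\sum_\alpha c_\alpha(X)b_\alpha\) of the smooth projective \(k\)-varieties form the subring \(\Laz_p \subset \Fp[\bb]\).
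It is graded by dimension, \(b_i\) having dimension \(i\).
Its structure is given by \cite[Theorem~8.2]{Merkurjev} and \cite[II, \S7]{Adams}: it is a polynomial \(\Fp\)-algebra on homogeneous elements \(\ell_i\) of dimension \(i\), for the integers \(i \geq 1\) such that \(i+1\) is not a power of \(p\), and for any such family of generators the coefficient of \(b_i\) in \(\ell_i\) is nonzero.

Fix such a family, and write \(\ell_\beta=\ell_{\beta_1}\cdots\ell_{\beta_m}\) for a partition \(\beta=(\beta_1,\dots,\beta_m)\) whose parts are among these integers.
For \(x=\sum_\beta \lambda_\beta \ell_\beta\) with \(\lambda_\beta \in \Fp\), the definition given in the introduction reads
\[
\dim_q x=\sup\{\pi_q(\beta) \mid \lambda_\beta \neq 0\}.
\]
\end{para}

\begin{theorem}
\label{th:main}
Every smooth projective \(k\)-variety \(X\) with a \(G\)-action satisfies \(\dim X^G \geq \dim_q \lc X \rc\).
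\end{theorem}
\begin{proof}
We may assume that \(\lc X \rc=\sum_\beta \lambda_\beta\ell_\beta\) is nonzero.
Among the partitions \(\alpha\) such that \(\lambda_\alpha \neq 0\) and \(\pi_q(\alpha)=\dim_q\lc X \rc\), choose one of minimal length.

By \rref{p:Lp}, each \(\ell_\beta\) is a nonzero multiple of \(b_\beta\) plus a linear combination of monomials \(b_\gamma\), where \(\gamma\) is obtained by breaking at least one part of \(\beta\) into smaller parts.
Such a partition \(\gamma\) is strictly longer than \(\beta\), and satisfies \(\pi_q(\gamma) \leq \pi_q(\beta)\).
When \(\lambda_\beta \neq 0\), the choice of \(\alpha\) thus rules out \(\gamma=\alpha\).
Hence only the term \(\lambda_\alpha\ell_\alpha\) contributes to the coefficient of \(b_\alpha\) in \(\lc X \rc\), and \(c_\alpha(X) \neq 0\).
By \rref{cor:Chern} we have \(\dim X^G \geq \pi_q(\alpha)=\dim_q\lc X \rc\).
\end{proof}

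\begin{example}[{See \cite[\S6]{source}}]
Let \(G=\mu_2\).
The ring \(\Laz_2\) has no generator in dimension \(1\) or \(3\), and \(\lfloor i/2 \rfloor \geq 2i/5\) for all other \(i \geq 1\).
So if \(X\) is equidimensional and has an odd Chern number, then \rref{th:main} gives \(\dim X \leq \frac{5}{2}\dim X^G\).
This is the algebraic Five-Halves Theorem, in every characteristic.
\end{example}

\end{document}
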